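\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}

\title{\large\bf A Short Proof of the Codegree Bounds for
$\lambda$-Choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda=\{k_1,\ldots,k_q\}$ of size $|\lambda|$, let
$f(\lambda)$ be the smallest $d$ such that a graph in which any $q$ vertices
have at least $d$ common neighbors cannot be $\lambda$-choosable. Fang and Xu
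[arXiv:2608.16740] showed that $f(\lambda)$ is finite and is at most
$2^{(2q+o(1))|\lambda|}$ for fixed $q$. By a second argument, they found its
exponential growth rate when all parts are equal. We obtain both results from
one short, self-contained proof, in which the lists are chosen one at a time so
that a potential never exceeds $1$. The proof also locates the threshold of
every partition within a polynomial factor. If $\rho(\lambda)$ is the solution
in $(0,1)$ of $x=\prod_{j=1}^q(1-x^{1/k_j})^{k_j}$, then
\[
 \frac{1}{(q+1)\rho(\lambda)}\leq f(\lambda)
 \leq\frac{(2|\lambda|)^{12}}{\rho(\lambda)}.
\]
In particular, $f(\lambda)\leq2^{(1+o(1))|\lambda|}$ uniformly in $q$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, $N(v)$ is the neighborhood of a
vertex $v$, and $[n]$ stands for $\{1,\ldots,n\}$.

In list coloring, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s,
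Rubin and Taylor~\cite{ERT}, each vertex $v$ of a graph $G$ has its own list
$L(v)$ of colors. A proper coloring that takes the color of each vertex from
its list is an $L$-coloring. The choice number $\ch(G)$ is the least $k$ such
that an $L$-coloring exists whenever all lists have size $k$. Unlike the
chromatic number, it is forced up by large degrees. For graphs of minimum
degree $d$, Alon~\cite{Alon} showed that $\ch(G)\geq(1/2-o(1))\log_2d$, and
Saxton and Thomason~\cite{ST} obtained the sharp bound
$\ch(G)\geq(1-o(1))\log_2d$. The latter was an application of hypergraph
containers, which were developed in~\cite{BMS,ST}.

Zhu~\cite{Zhu} defined a scale of properties between colorability and
choosability. Let $\lambda=\{k_1,\ldots,k_q\}$ be a partition, that is, a
multiset of positive integers, and put $|\lambda|=k_1+\cdots+k_q$. We call $L$
a \emph{$\lambda$-assignment} if there are pairwise disjoint color pools
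$X_1,\ldots,X_q$ such that every list consists of exactly $k_j$ colors from
$X_j$ for each $j\in[q]$. A graph is \emph{$\lambda$-choosable} if all its
$\lambda$-assignments $L$ admit an $L$-coloring. The partition into $q$ parts
of size $k$ is written $\{k\star q\}$.

A $q$-colorable graph is $\lambda$-choosable, since each color class can be
given its own pool. So for $q\geq2$ large degrees are no obstruction. Fang and
Xu~\cite{FX} discovered that large codegrees are. For a graph $G$ with at least
$q$ vertices, the \emph{minimum $q$-codegree} $\delta_q(G)$ is the smallest
number of common neighbors of $q$ distinct vertices. Write $f(\lambda)$ for the
smallest $d$ such that no graph with $\delta_q(G)\geq d$ is
$\lambda$-choosable. Theorems~1.1 and~1.3 of~\cite{FX} state that $f(\lambda)$
is always finite and that, for fixed $q$,
\begin{equation}\label{eq:FX}
 f(\lambda)\leq2^{(2q+o(1))|\lambda|}
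 \quad\text{and}\quad
 f(\{k\star q\})\leq\rho_q^{-(1+o(1))k},
\end{equation}
where $\rho_q\in(0,1)$ solves $x=(1-x)^q$. They also showed that the second
bound is sharp. Their proof of the first bound exposes random lists in layers
indexed by the subsets of $[q]$. Their proof of the second is a separate
container argument.

We give one short proof of a statement that contains both bounds. Let
$\rho(\lambda)$ be the solution in $(0,1)$ of
\[
 x=\prod_{j=1}^q\bigl(1-x^{1/k_j}\bigr)^{k_j}.
\]
There is exactly one, as the right side decreases continuously from $1$ to $0$
on $[0,1]$. With $\theta_j=\rho(\lambda)^{1/k_j}$, the definition reads
\begin{equation}\label{eq:theta}
 \theta_1^{k_1}=\cdots=\theta_q^{k_q}
 =\prod_{j=1}^q(1-\theta_j)^{k_j}=\rho(\lambda).
\end{equation}
In particular $\theta_j^{k_j}\leq(1-\theta_j)^{k_j}$, and therefore
\begin{equation}\label{eq:half}
 \theta_j\leq1/2\ \text{ for all }j\in[q],
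 \qquad \rho(\lambda)\geq2^{-|\lambda|}.
\end{equation}

\begin{theorem}\label{thm:main}
Every partition $\lambda$ satisfies
$f(\lambda)\leq(2|\lambda|)^{12}/\rho(\lambda)$.
\end{theorem}

We have not tried to optimize the exponent $12$. Apart from the polynomial
factor, the bound is attained by the complete $(q+1)$-partite graph
$T_{q+1}(N)$ with parts of size $N$.

\begin{proposition}\label{prop:lower}
Let $\lambda$ have $q$ parts, and let $N$ be a positive integer with
$(q+1)N\rho(\lambda)<1$. Then $T_{q+1}(N)$ is $\lambda$-choosable. Moreover,
every partition $\lambda$ with $q$ parts has
$f(\lambda)\geq1/((q+1)\rho(\lambda))$.
\end{proposition}

For equal parts, \eqref{eq:theta} gives $\theta_j=\rho_q$ and
$\rho(\{k\star q\})=\rho_q^k$. Together with~\eqref{eq:half}, this yields the
following strengthening of~\eqref{eq:FX}.

\begin{corollary}\label{cor:FX}
For all partitions $\lambda$ and all positive integers $k$ and $q$,
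\[
 f(\lambda)\leq(2|\lambda|)^{12}\,2^{|\lambda|}
 \quad\text{and}\quad
 \frac{\rho_q^{-k}}{q+1}\leq f(\{k\star q\})\leq(2qk)^{12}\rho_q^{-k}.
\]
\end{corollary}

Following~\cite{FX}, denote by $\ch^{(q)}(G)$ the smallest $k$ for which $G$ is
$\{k\star q\}$-choosable. We recover Corollary~1.5 of that paper with an
explicit error term. The case $q=1$ includes the bound of Saxton and Thomason
quoted above.

\begin{corollary}\label{cor:choice}
Fix $q$. If $\delta_q(G)=d\geq3$, then
\[
 \ch^{(q)}(G)\geq\frac{\ln d-12\ln\ln d}{\ln(1/\rho_q)}-O_q(1),
\]
whereas $\ch^{(q)}(T_{q+1}(d))\leq\ln d/\ln(1/\rho_q)+O_q(1)$.
\end{corollary}

\begin{proof}
Let $k=\ch^{(q)}(G)$. Corollary~\ref{cor:FX} gives
$k\ln(1/\rho_q)>\ln d-12\ln(2qk)$. We may assume that $k\ln(1/\rho_q)<\ln d$,
and then $\ln(2qk)\leq\ln\ln d+O_q(1)$. This proves the first assertion. The
second follows from Proposition~\ref{prop:lower}.
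\end{proof}

Our proof owes its outline to the second argument of Fang and Xu. From them we
take the weighting of vertices by $(q+1)$-cliques, and the use of an inequality
for arrays to find a vertex with a small container in a typical clique. The
containers are a variant of the online containers of Saxton and
Thomason~\cite{ST}, which descend from the work of Kleitman and
Winston~\cite{KW}.

The main simplification is in the choice of the lists. With random lists,
unequal vertex weights lead one to locate a good initial segment for each tuple
of fingerprints, count the restrictions to that segment, and take a union bound
over all segments. We replace these steps by a single induction
(Lemma~\ref{lem:lists}). It uses an exponential potential, in the manner of
Erd\H{o}s and Selfridge~\cite{ES} and of exponential weights with a varying
rate in online learning~\cite{CBL}. In addition, we make the containers on a
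typical clique exactly disjoint, so no stability version of the array
inequality is needed. The inequality itself is proved for all partitions by
multiplying entries, without an analysis of extreme points. The layered
argument is not needed at all.

Section~\ref{sec:lower} contains the proof of Proposition~\ref{prop:lower}, and
Section~\ref{sec:upper} that of Theorem~\ref{thm:main}. The two sections are
independent, and neither relies on any cited result.

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We use the random labeling of~\cite[Section~2]{FX}, with probabilities adapted
to $\lambda$. Let $V_0,\ldots,V_q$ be the parts of $T_{q+1}(N)$, and consider a
$\lambda$-assignment with pools $X_1,\ldots,X_q$. Independently reserve each
color of $X_j$ for $V_0$ with probability $\theta_j$, and for $V_j$ otherwise.
By~\eqref{eq:theta}, each vertex has probability exactly $\rho(\lambda)$ of
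finding no color in its list that is reserved for its part. Since
$(q+1)N\rho(\lambda)<1$, in some outcome every vertex finds such a color, and
these colors form a proper coloring.

As $\delta_q(T_{q+1}(N))=N$, it follows that $f(\lambda)>N$ for every positive
integer $N<1/((q+1)\rho(\lambda))$. Also $f(\lambda)>0$, because $K_q$ is
$\lambda$-choosable. The bound on $f(\lambda)$ follows.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

Write $k=|\lambda|$ and $\rho=\rho(\lambda)$, and note that $q\leq k$. Let
$G=(V,E)$ be a $\lambda$-choosable graph with $d=\delta_q(G)\geq1$. We shall
show that $d\leq3072k^{12}/\rho$. This suffices, since
$3072k^{12}/\rho+1\leq(2k)^{12}/\rho$.

Take disjoint pools $X_1,\ldots,X_q$, each of size $t=2k^3$, and let $X$ be
their union. Set
\[
 m=|X|=2qk^3,\qquad M=\frac{d}{2q(q+1)m},\qquad
 \varepsilon=\frac{\rho}{16(q+1)}.
\]
From now on, a \emph{list} is a subset of $X$ with exactly $k_j$ colors in each
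$X_j$. For $A\subseteq X$, let $r(A)$ be the probability that a uniformly
random list is disjoint from $A$. The number $\rho$ enters through the
following fact, which does not involve $G$ and is proved in
Subsection~\ref{subsec:array}.

\begin{lemma}\label{lem:array}
If $A_0,\ldots,A_q\subseteq X$ are pairwise disjoint, then $r(A_i)\geq\rho/4$
for some $i$.
\end{lemma}

The plan is to scan the vertices of a colored graph and predict a set of
possible colors for each, recording the true color only when the prediction is
wrong. Lemma~\ref{lem:container} shows that for large $d$ few colors are
recorded, although the predicted sets are often small enough for a random list
to miss them. Lemma~\ref{lem:lists} supplies lists for which these two things
cannot both happen.

\subsection{Vertex weights and a container lemma}

Any set of at most $q$ vertices has a common neighbor, so each vertex can be
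extended greedily to a $(q+1)$-clique. Let $(x_0,\ldots,x_q)$ be a uniformly
random ordered $(q+1)$-clique of $G$; its distribution is invariant under
permuting the coordinates. Define the \emph{weight} of $v$ by
$\mu(v)=\Prob(x_0=v)>0$, and let $\mu(S)=\sum_{v\in S}\mu(v)$, so that
$\mu(V)=1$. Given $x_1,\ldots,x_q$, the vertex $x_0$ is uniform among their at
least $d$ common neighbors. Hence
\begin{equation}\label{eq:pair}
 \Prob(x_0=u,\ x_1=v)\leq\mu(v)/d\qquad\text{for all }u,v\in V.
\end{equation}
Identify $V$ with $[n]$ in such a way that $\mu(1)\geq\cdots\geq\mu(n)$.

A \emph{partial coloring} is any map $\psi$ from a set $D(\psi)\subseteq V$ to
$X$. For $v\in V$ and $c\in X$, let $U_\psi(v,c)$ be the set of vertices that
are not adjacent to any $u\in D(\psi)$ with $u<v$ and $\psi(u)=c$. This set can
only shrink as $v$ increases. The \emph{container} at $v$ is
\[
 C_\psi(v)=\bigl\{c\in X:\ v\in U_\psi(v,c)\ \text{ and }\
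 \mu\bigl(N(v)\cap U_\psi(v,c)\bigr)\leq M\mu(v)\bigr\}.
\]
Informally, it consists of the colors that are still possible at $v$ but are
already ruled out on most of $N(v)$. It depends only on the restriction of
$\psi$ to $[v-1]$.

\begin{lemma}\label{lem:container}
The containers have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every proper coloring $\phi\colon V\to X$ has a restriction $\psi$ such
that $\mu(D(\psi))\leq m/M$ and $\phi(v)\in C_\psi(v)$ for all
$v\notin D(\psi)$.
\item Every partial coloring $\psi$ satisfies
$\sum_{v\in V}\mu(v)\,r(C_\psi(v))\geq2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v=1,\ldots,n$ in turn, put $v$ into $D(\psi)$, with
$\psi(v)=\phi(v)$, exactly when $\phi(v)\notin C_\psi(v)$. Later steps do not
change $C_\psi(v)$, so only the weight bound needs proof.

Fix a color $c$, and suppose that $\psi(v)=c$. Since $\phi$ is proper, we have
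$v\in U_\psi(v,c)$. As $c\notin C_\psi(v)$, the set $N(v)\cap U_\psi(v,c)$ must
have weight greater than $M\mu(v)$. These sets are pairwise disjoint as $v$
ranges over $\psi^{-1}(c)$, because $N(v)$ is disjoint from $U_\psi(v',c)$ for
all $v'>v$. Thus $\mu(\psi^{-1}(c))\leq1/M$. Now sum over the $m$ colors.

(b) We omit the subscript $\psi$. If $x_0<x_1$ and $c\in C(x_0)\cap C(x_1)$,
then $x_1\in U(x_1,c)\subseteq U(x_0,c)$, and of course $x_1\in N(x_0)$. So
by~\eqref{eq:pair}, for each color $c$,
\[
 \Prob\bigl(x_0<x_1,\ c\in C(x_0)\cap C(x_1)\bigr)
 \leq\sum_{u:\,c\in C(u)}\frac{\mu(N(u)\cap U(u,c))}{d}\leq\frac Md.
\]
There are $m$ colors and $q(q+1)$ ordered pairs of coordinates. Hence
$C(x_0),\ldots,C(x_q)$ are pairwise disjoint with probability at least
$1-q(q+1)mM/d=1/2$. By Lemma~\ref{lem:array},
\[
 (q+1)\sum_{v\in V}\mu(v)\,r(C(v))
 =\Ex\sum_{i=0}^q r(C(x_i))\geq\frac\rho8=2(q+1)\varepsilon.\qedhere
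\]
\end{proof}

\subsection{A greedy list assignment and completion of the proof}

Call a partial coloring $\psi$ \emph{compatible} with a list assignment $L$ if
$L(v)\cap C_\psi(v)\neq\varnothing$ for all $v\notin D(\psi)$.

\begin{lemma}\label{lem:lists}
There is a $\lambda$-assignment $L$, with lists in $X$, such that every partial
coloring $\psi$ compatible with $L$ satisfies
\[
 \sum_{v\in V}\mu(v)\,r(C_\psi(v))\leq\varepsilon+6k\,\mu(D(\psi)).
\]
\end{lemma}

\begin{proof}
The constant $6k$ is chosen so that $me^{1-6k}\leq\varepsilon$. Indeed,
by~\eqref{eq:half} and the inequalities $q\leq k\leq e^{k-1}$ and
$64e^{-4}<e/2$,
\[
 em/\varepsilon\leq64e\,k^5\,2^k\leq64e^{-4}\,2^ke^{5k}\leq e^{6k}.
\]

We choose $L(1),\ldots,L(n)$ in this order. Once the first $h$ lists are
chosen, let $\Psi_h$ be the set of partial colorings $\psi$ with
$D(\psi)\subseteq[h]$ such that $L(v)\cap C_\psi(v)\neq\varnothing$ for all
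$v\in[h]\setminus D(\psi)$. For such $\psi$, put
\[
 s_h(\psi)=\sum_{v\leq h}\mu(v)\bigl(r(C_\psi(v))-\varepsilon\bigr)
 -6k\,\mu(D(\psi)).
\]
With the convention $\mu(0)=1$, we maintain the inequality
\begin{equation}\label{eq:potential}
 \sum_{\psi\in\Psi_h}\exp\bigl(s_h(\psi)/\mu(h)\bigr)\leq1.
\end{equation}
It implies that $s_h(\psi)\leq0$ for every $\psi\in\Psi_h$, which for $h=n$ is
the assertion of the lemma. It holds for $h=0$, where the only partial coloring
is the empty one.

Suppose that~\eqref{eq:potential} holds for $h-1$. For $\psi\in\Psi_{h-1}$, let
$w(\psi)=\exp(s_{h-1}(\psi)/\mu(h))$. Since $s_{h-1}(\psi)\leq0$ and
$\mu(h)\leq\mu(h-1)$, the number $w(\psi)$ is at most the term of $\psi$ in the
sum for $h-1$. Hence $\sum_{\psi\in\Psi_{h-1}}w(\psi)\leq1$.

Let $L(h)$ be a uniformly random list. Every member of $\Psi_h$ restricts on
$[h-1]$ to a member of $\Psi_{h-1}$, and the two have the same containers at
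$1,\ldots,h$. Fix $\psi\in\Psi_{h-1}$ and write $p=r(C_\psi(h))$. With
probability $1-p$, the partial coloring $\psi$ itself belongs to $\Psi_h$, and
it then contributes $w(\psi)e^{p-\varepsilon}$ to~\eqref{eq:potential}. Each of
the $m$ extensions of $\psi$ that color $h$ contributes
$w(\psi)e^{p-\varepsilon-6k}$. Since $(1-p)e^p\leq1$ and $p\leq1$, the expected
total of these contributions is
\[
 w(\psi)e^{-\varepsilon}\bigl((1-p)e^p+me^{p-6k}\bigr)
 \leq w(\psi)e^{-\varepsilon}(1+\varepsilon)\leq w(\psi).
\]
So the left side of~\eqref{eq:potential} has expectation at most $1$, and some
choice of $L(h)$ satisfies the inequality.
\end{proof}

Let $L$ be given by Lemma~\ref{lem:lists}. Since $G$ is $\lambda$-choosable, it
has an $L$-coloring $\phi$. The restriction $\psi$ given by
Lemma~\ref{lem:container}(a) is compatible with $L$, because
$\phi(v)\in L(v)\cap C_\psi(v)$ for all $v\notin D(\psi)$. Lemmas
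\ref{lem:container} and~\ref{lem:lists} now give
\[
 2\varepsilon\leq\sum_{v\in V}\mu(v)\,r(C_\psi(v))
 \leq\varepsilon+\frac{6km}{M}.
\]
Thus $M\leq6km/\varepsilon$, and
\[
 d=2q(q+1)mM\leq\frac{192\,kq(q+1)^2m^2}{\rho}
 =\frac{768\,q^3(q+1)^2k^7}{\rho}\leq\frac{3072\,k^{12}}{\rho}.
\]
To finish the proof of Theorem~\ref{thm:main}, it remains to verify
Lemma~\ref{lem:array}.

\subsection{Proof of Lemma~\ref{lem:array}}\label{subsec:array}

Let $p_{ij}=|A_i\cap X_j|/t$ for $0\leq i\leq q$ and $j\in[q]$. Each column of
this array has sum at most $1$. Put $\eta_j=\max\{\theta_j,1/(2k)\}$.
By~\eqref{eq:theta} and~\eqref{eq:half},
\begin{equation}\label{eq:eta}
 \eta_j\leq\frac12,\qquad \eta_j^{k_j}\geq\rho,\qquad
 \prod_{j=1}^q(1-\eta_j)^{k_j}\geq\rho\Bigl(1-\frac1{2k}\Bigr)^k\geq\frac\rho2.
\end{equation}
Call the entry $p_{ij}$ \emph{large} if $p_{ij}>1-\eta_j$. Let $I$ be the set of
rows, and $J$ the set of columns, that contain no large entry. A column has at
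most one large entry, so there are $q-|J|$ large entries in all, and
$|I|\geq|J|+1$.

We bound the products $P_j=\prod_{i\in I}(1-p_{ij})$, using the inequality
$\prod_i(1-y_i)\geq1-\sum_iy_i$ for $y_i\in[0,1]$. If $j\notin J$, then the
entries of column $j$ in the rows of $I$ sum to less than $\eta_j$, so
$P_j\geq1-\eta_j$. If $j\in J$, we claim that $P_j\geq\eta_j(1-\eta_j)$. Let
$a\leq1-\eta_j$ be a maximum entry of the column. If $a>1/2$, then the other
entries sum to at most $1-a$, so $P_j\geq(1-a)a\geq\eta_j(1-\eta_j)$. If
$a\leq1/2$, then the inequality $1-y\geq4^{-y}$ on $[0,1/2]$ gives
$P_j\geq1/4\geq\eta_j(1-\eta_j)$. Hence, by~\eqref{eq:eta},
\[
 \prod_{i\in I}\prod_{j=1}^q(1-p_{ij})^{k_j}
 =\prod_{j=1}^qP_j^{k_j}
 \geq\prod_{j\in J}\eta_j^{k_j}\prod_{j=1}^q(1-\eta_j)^{k_j}
 \geq\frac{\rho^{|J|+1}}2\geq\Bigl(\frac\rho2\Bigr)^{|I|}.
\]
So some $i\in I$ has $\prod_j(1-p_{ij})^{k_j}\geq\rho/2$.

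For this $i$, let $b_j=|X_j\setminus A_i|=(1-p_{ij})t$. Row $i$ has no large
entry, so $b_j\geq\eta_jt\geq k^2$. Therefore
\[
 r(A_i)=\prod_{j=1}^q\prod_{\ell=0}^{k_j-1}\frac{b_j-\ell}{t-\ell}
 \geq\prod_{j=1}^q\prod_{\ell=0}^{k_j-1}
 \frac{b_j}{t}\Bigl(1-\frac{\ell}{k^2}\Bigr)
 \geq\frac\rho2\Bigl(1-\frac1{k^2}\sum_{j=1}^q\binom{k_j}2\Bigr)
 \geq\frac\rho4.
\]
This proves Lemma~\ref{lem:array}, and with it Theorem~\ref{thm:main}.\qed

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon,
\newblock Degrees and choice numbers,
\newblock \emph{Random Structures Algorithms} 16 (2000), 364--368.

\bibitem{BMS}
J.~Balogh, R.~Morris and W.~Samotij,
\newblock Independent sets in hypergraphs,
\newblock \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{CBL}
N.~Cesa-Bianchi and G.~Lugosi,
\newblock \emph{Prediction, Learning, and Games},
\newblock Cambridge University Press, Cambridge, 2006.

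\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor,
\newblock Choosability in graphs,
\newblock \emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge,
\newblock On a combinatorial game,
\newblock \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FX}
C.~Fang and R.~Xu,
\newblock Codegree thresholds for $\lambda$-choosability of graphs,
\newblock arXiv:2608.16740 (2026).

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston,
\newblock On the number of graphs without 4-cycles,
\newblock \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{ST}
D.~Saxton and A.~Thomason,
\newblock Hypergraph containers,
\newblock \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{Vizing}
V.~G. Vizing,
\newblock Coloring the vertices of a graph in prescribed colors,
\newblock \emph{Diskret. Analiz} 29 (1976), 3--10 (in Russian).

\bibitem{Zhu}
X.~Zhu,
\newblock A refinement of choosability of graphs,
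\newblock \emph{J. Combin. Theory Ser. B} 141 (2020), 143--164.

\end{thebibliography}
\endgroup
\end{document}
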